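\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bell}{\mathscr B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[1]

\begin{document}

\title{On the sharp weak-type inequalities for Riesz transforms\\
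of Hilbert-space-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ba\~nuelos, Hormozi, and Volberg showed that each Riesz transform $R_j$,
acting on real-valued functions, has weak-type $(1,1)$ norm equal to
Davis's constant $K_D=\pi^2/(8\beta(2))$. We remove the restriction to
real values: the norm is $K_D$ for complex-valued and
Hilbert-space-valued functions, in every dimension. We also find the
weak-type $(p,p)$ norm on such functions for all $1\le p\le2$. The same
constants are sharp for coordinate Riesz transforms of sub-Markov
product generators, and for the multipliers $-i\,v\cdot\xi/\|\xi\|$,
where $\|\cdot\|$ is any norm that embeds isometrically in $L^1$ and $v$
has dual norm one. The last statement is new even for real functions.
The proof applies the saddle point theorem to an action functional
built from a convex Bellman function.
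\end{abstract}

\section{Introduction}\label{sec:intro}

Sharp $L^p$ bounds for a real linear operator pass automatically from
real-valued to Hilbert-space-valued functions. Sharp weak-type bounds
are not covered by this principle. We study them for the Riesz
transforms $R_j=-\pd_j(-\Delta)^{-1/2}$, $j=1,\dots,n$, on $\R^n$ with
Lebesgue measure and on $\T^n=(\R/2\pi\Z)^n$ with normalized Haar
measure. With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, the
multiplier of $R_j$ is $-i\xi_j/|\xi|$, and it is set to zero at
$\xi=0$. When $n=1$ we obtain the Hilbert transform $H$.

Throughout, $\HH$ is a nonzero separable real or complex Hilbert space
with norm $|\cdot|$, and operators act on $\HH$-valued functions
coordinatewise. For $1\le p\le2$ put
\[
 K_p=\Big(\frac12\int_\R|t|^p\sech\frac{\pi t}2\,dt\Big)^{-1}.
\]
Then $K_2=1$, and $K_1=K_D=\pi^2/(8\beta(2))$ is the constant of Davis
\cite{Davis}; here $\beta(2)$ is Catalan's constant.

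\begin{theorem}\label{thm:classical}
Let $1\le p\le2$, let $1\le j\le n$, and let $X=\R^n$ or $\T^n$, with its
measure $\mu$. For every $f\in L^p(X;\HH)$ and $\lambda>0$,
\[
 \lambda^p\,\mu\{|R_jf|>\lambda\}\le K_p\|f\|_p^p .
\]
For no choice of $p,n,j,\HH$ can $K_p$ be lowered. In particular, $R_j$
has weak-type $(1,1)$ norm $K_D$ on complex-valued functions.
\end{theorem}

For $\HH=\R$ this is due to Ba\~nuelos, Hormozi, and Volberg, in
\cite{BHV1} for $p=1$ and in \cite{BHV2} for $1<p\le2$.

We prove the theorem for a larger family of operators. As in
\cite{BHV1}, the \emph{transverse space} $(Y,\nu)$ is nonzero, standard
and $\sigma$-finite, and $L$ is a nonnegative self-adjoint operator on
$L^2(Y)$ whose semigroup is sub-Markov: $0\le e^{-tL}f\le1$ whenever
$0\le f\le1$. Let $\sigma$ be a finite positive measure on the unit
sphere of $\R^n$, not concentrated on a hyperplane through the origin.
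It defines a norm, and we fix $v\in\R^n$ of dual norm one:
\begin{equation}\label{eq:norm}
 \|\xi\|_\sigma=\int|\theta\cdot\xi|\,d\sigma(\theta),\qquad
 \sup_{\xi\ne0}\frac{v\cdot\xi}{\|\xi\|_\sigma}=1 .
\end{equation}
Let $X=\R^n\times Y$ or $\T^n\times Y$, with product measure $\mu$.
Writing $\pd_\theta=\theta\cdot\nabla$ for derivatives in the first
factor, put
\[
 A=\int(-\pd_\theta^2+L)^{1/2}\,d\sigma(\theta),\qquad R=-\pd_vA^{-1}.
\]
This means that $\widehat{Rf}(\xi)=m(\xi,L)\widehat f(\xi)$, where
$m(0,s)=0$ and
\begin{equation}\label{eq:multiplier}
 m(\xi,s)=\frac{-i\,v\cdot\xi}
 {\int((\theta\cdot\xi)^2+s)^{1/2}\,d\sigma(\theta)}
 \qquad(\xi\ne0,\ s\ge0).
\end{equation}
Since $|m|\le1$, the operator $R$ is a contraction on $L^2$. It maps real
functions to real functions.

\begin{theorem}\label{thm:general}
Let $1\le p\le2$. The operator $R$ extends uniquely from $L^p\cap L^2$
to a map on $L^p(X;\HH)$ that takes norm convergence to convergence in
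measure, and
\begin{equation}\label{eq:weak}
 \lambda^p\,\mu\{|Rf|>\lambda\}\le K_p\|f\|_p^p
 \qquad(f\in L^p(X;\HH),\ \lambda>0).
\end{equation}
The constant $K_p$ is optimal for every choice of $\sigma,v,Y,L$ and $\HH$.
\end{theorem}

Theorem~\ref{thm:classical} is the case in which $Y$ is a point, $L=0$,
$\sigma$ is a multiple of surface measure, and $v=e_j$. The choice $n=1$,
$\sigma=\delta_1$, $v=1$ gives $R=-\pd_x(-\pd_x^2+L)^{-1/2}$; with $p=1$
and $\HH=\R$ this is \cite[Theorem~1.2]{BHV1}. Other measures give
multipliers such as
\[
 -i\,\frac{\xi_1+\dots+\xi_n}{|\xi_1|+\dots+|\xi_n|},
\]
which are not covered by \cite{BHV1,BHV2} even for real inputs.
Theorem~\ref{thm:integral} below is a stronger, integral form of
\eqref{eq:weak}.

\subsection{Historical background}

Kolmogorov \cite{Kol} proved that the conjugate function is of weak type
$(1,1)$. For real inputs, the best constant was found by Davis
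\cite{Davis}, and the best weak-type $(p,p)$ constants for $1\le p\le2$
by Janakiraman \cite{Jan}. The $L^p$ norm of $H$ was computed by
Pichorides \cite{Pich}. Iwaniec and Martin \cite{IM} and Ba\~nuelos and
Wang \cite{BW} showed that each $R_j$ has the same $L^p$ norm.

Stein \cite{Stein} asked whether the weak-type $(1,1)$ constants of the
Riesz transforms stay bounded as $n\to\infty$, and Ba\~nuelos
\cite[Problem~7]{Ban} asked for the best weak-type constants. Ouyang,
Spector, and Stockdale \cite{OSS} answered Stein's question with the
bound $2$, valid for the whole vector $(R_1,\dots,R_n)$. Ouhabaz
\cite{Ouh} obtained the bound $2$ for magnetic Schr\"odinger operators,
a setting that includes complex inputs. We know of no smaller bound in
the literature for $R_j$ on complex functions in all dimensions. The
sharp results of \cite{BHV1,BHV2} are for real inputs, and those of
\cite{BHV2} use conservative transverse semigroups.

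The proof in \cite{BHV1} depends on the fact that Davis's harmonic
function $u(x+iy)$ is convex in $x$ on the entire strip $|y|<1$. Its
natural analogue for $z=x+iy\in\C^N$ is $u(\sqrt{z\cdot z})$, where
$z\cdot z=\sum z_k^2$; a substitution of this kind was used by Hollenbeck
and Verbitsky \cite{HV}. This function is not convex in $x$ on the tube
$|y|<1$. For $x\perp y$ and $|x|$ large, it differs from
$(|x|^2-|y|^2)^{1/2}$ by an exponentially small term.

We therefore pass to dual variables. A partial Legendre transform, used
for the Monge--Amp\`ere equation by J\"orgens \cite{Jor}, produces a
function $\Bell$ that turns out to be convex on the region where it is
negative. We treat a truncation of $\Bell$ as a Hamiltonian, show that its
action functional has no critical point other than zero, and read off
the inequality from the saddle point theorem. This scheme is modeled on
the use of slowly varying Hamiltonians and minimax values by Hofer and
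Zehnder \cite[Chapter~3]{HZ}. From \cite{BHV1} we take the idea of
confining a critical point by the Markov property, and also the
approximation and sharpness arguments. Obtaining the case $p>1$ by
superposition follows \cite{BHV2}, although the translates of $|x|$ used
there have to be replaced by rotation-invariant functions.

We do not treat $p>2$, and we do not determine the constant of the vector
$(R_1,\dots,R_n)$. For $L^p$ norms with $p\ne2$, the vector is known to
behave differently from its components \cite{DP}.

Section~\ref{sec:prelim} constructs $\Bell$ and states the integral
estimate. Section~\ref{sec:proofs} proves that estimate, first for a
finite model in
Subsections~\ref{sec:restricted}--\ref{sec:confinement} and then in
general in Subsection~\ref{sec:passage}, where sharpness is also shown.
Section~\ref{sec:applications} contains examples.

\section{Preliminaries}\label{sec:prelim}

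\subsection{The strip functions}

For $|y|<1$ let
\[
 P_y(t)=\frac{\cos(\pi y/2)\cosh(\pi t/2)}
 {2\big(\cosh^2(\pi t/2)-\sin^2(\pi y/2)\big)}
\]
be the Poisson kernel of the strip $\Pi=\{x+iy:|y|<1\}$, summed over its
two sides. It is a positive even probability density with exponential
tails. We have $\int t^2P_y(t)\,dt=1-y^2$ and
$P_0(t)=\frac12\sech(\pi t/2)$. We interpret $P_{\pm1}$ as the unit mass
at zero.

Call $\phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if
$\phi(t)=\int_0^t\phi'$ with $\phi'$ nonnegative and concave, hence
nondecreasing. The powers $t^p$, $1\le p\le2$, are admissible. Put
\[
 u_\phi(x,y)=\int\phi(|x+t|)P_y(t)\,dt,\qquad a_\phi=u_\phi(0,0),\qquad
 \Phi_\phi(t)=a_\phi-u_\phi(0,\min\{t,1\}).
\]
The function $u_\phi$ is continuous on $\overline\Pi$, harmonic in $\Pi$,
even in each variable, and convex in $x$. It is therefore concave in $y$.
So $\Phi_\phi$ is continuous and nondecreasing, $\Phi_\phi(0)=0$, and
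$\Phi_\phi=a_\phi$ on $[1,\infty)$. For $\phi(t)=t^p$, $u_\phi$ is the
function of Davis and Janakiraman, and $a_\phi=1/K_p$.

It will be enough to treat the Huber functions
\[
 \phi_r(t)=\begin{cases}t^2/(2r),&0\le t\le r,\\ t-r/2,&t\ge r,\end{cases}
 \qquad r>0.
\]
They satisfy
\begin{equation}\label{eq:huber}
 \phi_r(|x|)+\frac r2=\max_{|q|\le1}\Big(q\cdot x+\frac r2(1-|q|^2)\Big)
 \ge|x|\qquad(x\in\R^N).
\end{equation}
Fix $r$, and write $u_r,a_r,\Phi_r$ for the objects attached to $\phi_r$.
The function $U=u_r+r/2$ can be written as
\begin{equation}\label{eq:U}
 U(x,y)=\frac{x^2-y^2+1+r^2}{2r}-\omega(x,y),
\end{equation}
where
\[
 \omega(x,y)=\frac1{2r}\int(|x+t|-r)_+^2P_y(t)\,dt .
\]
In $\Pi$ the function $\omega$ is nonnegative, harmonic and even in each
variable, and $0<\omega_{xx}<1/r$. It vanishes at $(x,\pm1)$ for
$|x|\le r$. By Schwarz reflection, the rule $\omega(x,y+2)=-\omega(x,y)$
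continues it harmonically to the simply connected domain
\[
 \Sigma=\C\setminus\{x+iy:\ |x|\ge r,\ y\in2\Z+1\}.
\]
We extend $U$ to $\Sigma$ by \eqref{eq:U}. It remains even in each
variable, and since $|\omega_{xx}|<1/r$,
\begin{equation}\label{eq:Uxx}
 U_{xx}=-U_{yy}>0\quad\text{on }\Sigma .
\end{equation}

\begin{lemma}\label{lem:proper}
Let $\kappa=U-xU_x$. For every $\delta>0$, the set $\{\kappa\ge\delta\}$
is a compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\psi(x)=\phi_r(|x|)+r/2$. Since $\psi(x)-x\psi'(x)=(r^2-x^2)_+/(2r)$
and $P_y$ is even, on the strip we have
\[
 \kappa(x,y)=\int\Big(\frac{(r^2-(x+t)^2)_+}{2r}
 +t\big(\psi'(x+t)-\psi'(x)\big)\Big)P_y(t)\,dt .
\]
This defines a continuous function $\kappa_0$ on $\overline\Pi$. The
integrand in parentheses lies between $0$ and $r/2+2|t|$, and it vanishes
when $|t|\le|x|-r$. Hence $\kappa_0$ is bounded and nonnegative, and
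$\kappa_0(x,\pm1)=0$ for $|x|\ge r$. By Chebyshev's inequality,
$\kappa_0\to0$ uniformly as $|x|\to\infty$.

Let $(x,y)\in\Sigma$ and write $y=y_0+2k$ with $|y_0|\le1$ and $k\in\Z$.
By \eqref{eq:U},
\[
 \kappa(x,y)=\begin{cases}
 \kappa_0(x,y_0)-\dfrac{y^2-y_0^2}{2r},&k\text{ even},\\[8pt]
 -\kappa_0(x,y_0)+\dfrac{r^2-x^2}r-\dfrac{y^2+y_0^2-2}{2r},&k\text{ odd}.
 \end{cases}
\]
Here $y^2\ge y_0^2$, and $y^2+y_0^2\ge2k^2\ge2$ for odd $k$. It follows
that $\limsup\kappa\le0$ at infinity and at every point of
$\C\setminus\Sigma$.
\end{proof}

\subsection{The partial Legendre transform}

Points of $\R^{2N}$ are written $w=(q,y)$, and $J(q,y)=(y,-q)$.

\begin{lemma}\label{lem:legendre}
Let $\Psi$ be holomorphic on a connected open set $\Omega\subset\C^N$,
and let the real symmetric matrix $\Re D^2\Psi$ be positive definite
there. Suppose that
\[
 h(z)=x\cdot\Re\nabla\Psi(z)-\Re\Psi(z),\qquad z=x+iy,
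\]
is negative on $\Omega$, and that $\{h\le-\delta\}$ is compact for every
$\delta>0$. Then $\Lambda(z)=(\Re\nabla\Psi(z),y)$ is a diffeomorphism of
$\Omega$ onto a convex open set. The function $\Bell=h\circ\Lambda^{-1}$
satisfies
\begin{equation}\label{eq:legendre}
 \nabla\Bell(\Lambda(z))=(x,\Im\nabla\Psi(z)),\qquad D^2\Bell>0,\qquad
 (JD^2\Bell)^2=-I .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla\Psi=q+i\eta$ and $D^2\Psi=M_1+iM_2$. Then
\[
 dq=M_1dx-M_2dy,\qquad d\eta=M_2dx+M_1dy,\qquad dh=x\cdot dq+\eta\cdot dy.
\]
So $\Lambda$ is a local diffeomorphism, and locally
$\nabla\Bell=(x,\eta)$. The Hessian form of $\Bell$ is
\[
 dx\cdot dq+d\eta\cdot dy=M_1dx\cdot dx+M_1dy\cdot dy,
\]
which is positive definite. The matrix $JD^2\Bell$ sends $(dq,dy)$ to
$(d\eta,-dx)$. Under $D\Lambda$ this corresponds to multiplication of $dz$
by $-i$, so its square is $-I$.

The global statement is proved as in the Tietze--Nakajima theorem on
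locally convex sets. Let $\mathcal S$ be the set of pairs $(z_0,z_1)$
joined by a path $z:[0,1]\to\Omega$ for which $\Lambda(z(t))$ is affine
in $t$. Such a path solves
\[
 \dot z=D\Lambda(z)^{-1}\big(\Lambda(z_1)-\Lambda(z_0)\big).
\]
Continuous dependence of solutions and injectivity of $\Lambda$ near $z_1$
show that $\mathcal S$ is open. The function $h(z(t))$ is convex, so the
path stays in $\{h\le\max(h(z_0),h(z_1))\}$. The paths belonging to a
sequence in $\mathcal S$ that converges in $\Omega\times\Omega$ therefore
lie in one compact set and have bounded speed. By the Arzel\`a--Ascoli
theorem, $\mathcal S$ is closed in $\Omega\times\Omega$. It contains the
diagonal, so $\mathcal S=\Omega\times\Omega$, and $\Lambda(\Omega)$ is
convex. If $\Lambda(z_0)=\Lambda(z_1)$, the path is constant. Hence
$\Lambda$ is injective.
\end{proof}

\subsection{The Bellman function}

Let $\Psi$ be the holomorphic function on $\Sigma$ with $\Re\Psi=U$ and
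$\Psi(0)$ real. It is even, and
$\Psi(\bar\zeta)=\overline{\Psi(\zeta)}$. Let $\mathcal D$ be the
component of $\{\kappa>0\}$ containing the origin; note that
$\kappa(0)=a_r+r/2$. This domain is symmetric about both axes. On
$\cP=\{\zeta^2:\zeta\in\mathcal D\}$ define a holomorphic function $G$ by
$G(\zeta^2)=\Psi(\zeta)$. In the variable $\tau=\zeta^2$, put
\[
 b=2G',\qquad b_1=\Re b,\qquad \ell=\Re(2G-\tau b),\qquad
 \gamma=b_1+\tau b' .
\]
We regard $\kappa$ and $\Psi''$, which are even in $\zeta$, as functions
of $\tau$ too. From $\Psi'=\zeta b$ and $\Psi''=b+2\tau b'$ we get
\begin{equation}\label{eq:identities}
 \ell=2\kappa+b_1|\tau|,\qquad \bar\gamma+\tau b'=\Re\Psi'',\qquad
 |\gamma|^2-|\tau b'|^2=b_1\Re\Psi'' .
\end{equation}

By \eqref{eq:Uxx} and Lemma~\ref{lem:proper}, Lemma~\ref{lem:legendre}
applies to $\Psi$ on $\mathcal D$, with $N=1$ and $h=-\kappa$. The
resulting function $\Bell_1$ is strictly convex and has its minimum at
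the origin. For $\zeta\ne0$ and $w=\Lambda(\zeta)$ this gives
\begin{equation}\label{eq:b1}
 b_1|\tau|=\Re(\bar\zeta\Psi')=w\cdot\nabla\Bell_1(w)
 \ge\Bell_1(w)-\Bell_1(0)=\kappa(0)-\kappa>0 .
\end{equation}
Also $b_1(0)=\Re\Psi''(0)>0$. Thus, everywhere on $\cP$,
\begin{equation}\label{eq:strict}
 b_1>0,\qquad b_1|\tau|<\ell,\qquad |\tau b'|<|\gamma| .
\end{equation}

The next inequality is what allows the passage from $N=1$ to all $N$. It
is proved by a maximum principle in the manner of Pogorelov's estimate
\cite{Pog}.

\begin{lemma}\label{lem:pogorelov}
On $\cP$ we have $\ell\,|b'|\le b_1|\gamma|$.
\end{lemma}

\begin{proof}
Let $Q=\ell|b'|/(b_1|\gamma|)$. By
\eqref{eq:identities}--\eqref{eq:strict},
\[
 Q\le\frac{\ell}{b_1|\tau|}\le1+\frac{2\kappa}{\kappa(0)-\kappa}
 \qquad(\tau\ne0).
\]
By Lemma~\ref{lem:proper}, the sets $\{Q\ge1+\delta\}$, $\delta>0$, are
compact. If the assertion fails, $Q$ therefore attains its maximum at a
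point of $\cP$, and $b'\ne0$ there.

Let $\pd,\bar\pd$ be the complex derivatives in $\tau$. The functions
$\ell,b_1,\gamma$ are harmonic, and
\[
 \pd\ell=-\tfrac12\tau b',\qquad \pd b_1=\tfrac12b',\qquad
 \pd\gamma=\tfrac32b'+\tau b'',\qquad \bar\pd\gamma=\tfrac12\overline{b'} .
\]
Near the maximum point it follows that
\begin{align}
 2\pd\log Q&=-\frac{\tau b'}\ell+\frac{b''}{b'}-\frac{b'}{b_1}
 -\frac{\pd\gamma}\gamma-\frac{b'}{2\bar\gamma},\label{eq:first}\\
 4\pd\bar\pd\log Q&=|b'|^2\Big(\frac1{b_1^2}-\frac{|\tau|^2}{\ell^2}\Big)
 +2\Re\frac{\overline{b'}\,\pd\gamma}{\gamma^2}.\label{eq:second}
\end{align}
At the maximum, \eqref{eq:first} vanishes. Multiply it by
$\tau b'=\gamma-b_1$ and substitute $\tau b''=\pd\gamma-\frac32b'$. The
result is
\[
 \frac{b_1}{\gamma}\,\pd\gamma
 =b'\Big(\frac{\tau^2b'}\ell+\frac\gamma{b_1}
 +\frac{\bar\gamma+\tau b'}{2\bar\gamma}\Big).
\]
With \eqref{eq:identities}, this yields
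\[
 \Re\frac{\overline{b'}\,\pd\gamma}{\gamma^2}
 =\frac{|b'|^2}{b_1}\Big(\Re\frac{\tau^2b'}{\ell\gamma}+\frac1{b_1}
 +\frac{\Re\Psi''}{2|\gamma|^2}\Big).
\]
By \eqref{eq:strict}, $|\tau^2b'/(\ell\gamma)|\le|\tau|/\ell<1/b_1$. Both
terms on the right of \eqref{eq:second} are therefore positive, which is
impossible at a maximum.
\end{proof}

\begin{proposition}\label{prop:bellman}
For every $r>0$ and $N\ge1$ there are a convex open set
$\cC\subset\{(q,y)\in\R^{2N}:|q|<1\}$ containing the origin and a smooth
function $\Bell:\cC\to(-\infty,0)$ such that:
\begin{enumerate}
\item[(a)] $D^2\Bell>0$ and $(JD^2\Bell)^2=-I$;
\item[(b)] $\{\Bell\le-\delta\}$ is compact for every $\delta>0$;
\item[(c)] $\nabla\Bell(0)=0$ and $\Bell(0)=-a_r-r/2$;
\item[(d)] $-\Bell(q,y)\le\frac r2(1-|q|^2)+a_r-\Phi_r(|y|)$ on $\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in\C^N$ with $\tau=z\cdot z\in\cP$, let $\Psi_N(z)=G(\tau)$. Then
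$\nabla\Psi_N=bz$, and the function $h$ of Lemma~\ref{lem:legendre} is
\[
 h(z)=\tfrac12\big(b_1|z|^2-\ell\big)
 =-\kappa+\tfrac12b_1\big(|z|^2-|\tau|\big)\ge-\kappa .
\]
Let $\Omega$ be the component of $\{h<0\}$ containing the origin. On
$\{h\le-\delta\}$ we have $\kappa\ge\delta$, so $\tau$ ranges over a
compact subset of $\cP$, and $|z|^2\le\ell/b_1$ is bounded. Hence
$\Omega\cap\{h\le-\delta\}$ is compact.

We have $\Re D^2\Psi_N=b_1I+b'zz^T+\overline{b'}\,\bar z\bar z^T$.
Sylvester's determinant identity gives
\[
 \det\Re D^2\Psi_N=b_1^{N-2}\big(|\gamma|^2-|b'|^2|z|^4\big).
\]
On $\Omega$ we have $|z|^2<\ell/b_1$, so this is positive by
Lemma~\ref{lem:pogorelov}. The matrix is positive definite at $z=0$, and
hence on all of $\Omega$. Lemma~\ref{lem:legendre} now provides
$\cC=\Lambda(\Omega)$ and $\Bell$ with properties (a)--(c).

Since $\Omega$ is invariant under conjugation, $\cC$ is invariant under
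$(q,y)\mapsto(q,-y)$. If $(q,y)\in\cC$, convexity gives $(q,0)\in\cC$.
Thus $(q,0)=\Lambda(x)$ for some $x\in\R^N$, and $|q|=U_x(|x|,0)<1$.

To prove (d), fix $y$ and put $D(q)=-\Bell(q,y)-\frac r2(1-|q|^2)$. As
$\Phi_r\le a_r$, we may assume that $\sup D>0$. By (b), the supremum is
attained at some point $(q,y)=\Lambda(z)$. By \eqref{eq:legendre}, $x=rq$
at that point, so $|x|<r$. Choose $\zeta=x_0+iy_0\in\mathcal D$ with
$\zeta^2=z\cdot z$. Then
\[
 x_0^2-y_0^2=|x|^2-|y|^2,\qquad x_0^2+y_0^2\le|x|^2+|y|^2,
\]
so $|x_0|\le|x|<r$ and $|y_0|\le|y|$. By \eqref{eq:U},
\begin{equation}\label{eq:D}
 0<\max D=U(x_0,y_0)-\frac{|x|^2+r^2}{2r}
 =\frac{1-|y|^2}{2r}-\omega(x_0,y_0).
\end{equation}
The whole vertical line through $x_0$ lies in $\Sigma$. On it $U$ is even
and concave, and $U(x_0,1)=(x_0^2+r^2)/(2r)$. So the first expression in
\eqref{eq:D} forces $|y_0|<1$. Then $\omega(x_0,y_0)\ge0$, and the second
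expression forces $|y|<1$. In the strip, $\omega$ is even in each
variable, convex in $x$ and concave in $y$. Hence
$\omega(x_0,y_0)\ge\omega(0,y_0)\ge\omega(0,|y|)$, and
\[
 \max D\le\frac{1-|y|^2}{2r}-\omega(0,|y|)=u_r(0,|y|)=a_r-\Phi_r(|y|).
 \qedhere
\]
\end{proof}

\subsection{The integral estimate}

\begin{theorem}\label{thm:integral}
Let $R$ be as in Theorem~\ref{thm:general} and let $\phi$ be admissible.
For every $f\in L^2(X;\HH)$,
\begin{equation}\label{eq:integral}
 a_\phi\,\mu\{|Rf|\ge1\}\le\int_X\Phi_\phi(|Rf|)\,d\mu
 \le\int_X\phi(|f|)\,d\mu .
\end{equation}
If $\phi(t)=t^p$ with $1\le p\le2$, this holds for every
$f\in L^p(X;\HH)$.
\end{theorem}

For $\phi(t)=t$ we have $\Phi_\phi''(t)=2P_t(0)=\sec(\pi t/2)\ge1$ on
$[0,1)$. The truncated second-moment estimate of \cite{BHV1} therefore
extends to all $f\in L^1(X;\HH)$:
\[
 \frac\lambda{K_D}\,\mu\{|Rf|\ge\lambda\}
 +\frac1{2\lambda}\int_{\{|Rf|<\lambda\}}|Rf|^2\,d\mu\le\|f\|_1 .
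\]

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with a finite model. Let $X=\T^n\times E$, where $E$ is a finite
set with positive weights of total mass one, and let $e^{-tL}$ be a
symmetric sub-Markov semigroup on $E$. In place of \eqref{eq:norm}, assume
that
\begin{equation}\label{eq:finite-data}
 \sigma=\sum_j\sigma_j\delta_{\theta_j},\qquad
 v=\sum_jc_j\theta_j\ \text{ with }|c_j|\le\sigma_j,\qquad
 v\cdot k\ne0\ \text{ for }k\in\Z^n\setminus\{0\},
\end{equation}
the sums being finite. Thus $A=\sum_j\sigma_jA_{\theta_j}$, where
$A_\theta=(-\pd_\theta^2+L)^{1/2}$, and $R$ is still defined by
\eqref{eq:multiplier}. Sobolev spaces and the Laplacian $\Delta$ refer to
the variable in $\T^n$, and $\langle\cdot,\cdot\rangle$ is the real inner
product of $L^2(X)$.

\begin{theorem}\label{thm:finite}
In this setting, for all $r>0$, $N\ge1$ and $f\in L^2(X;\R^N)$, the pair
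$(f,g)=(f,Rf)$ satisfies
\begin{equation}\label{eq:finite}
 \int_X\Phi_r(|g|)\,d\mu\le\int_X\phi_r(|f|)\,d\mu .
\end{equation}
\end{theorem}

On any measure space, the pairs $(f,g)$ satisfying \eqref{eq:finite} form
a closed subset of $L^2\times L^2$. Indeed, the left side is lower
semicontinuous by Fatou's lemma, and the right side is continuous because
$|\phi_r(s)-\phi_r(t)|\le|s^2-t^2|/(2r)$. We refer to this as
\emph{closedness}. In particular, it suffices to prove
Theorem~\ref{thm:finite} for trigonometric polynomials.

Fix $r$ and $N$, and let $\cC$ and $\Bell$ be given by
Proposition~\ref{prop:bellman}.

\subsection{The estimate for functions with values in the Bellman domain}
\label{sec:restricted}

The semigroups generated by $-L$, $\Delta$ and $-A_\theta$ on $L^2(X)$ are
symmetric and sub-Markov. For the last one this follows by subordination
to $e^{t\pd_\theta^2}\otimes e^{-tL}$.

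\begin{lemma}\label{lem:markov}
Let $S$ be one of $L$, $-\Delta$, $A_\theta$. Let $K$ be a closed convex
subset of a Euclidean space with $0\in K$. Let $\Theta$ be convex and
$C^1$ near $K$, with $\nabla\Theta$ Lipschitz on $K$ and
$\nabla\Theta(0)=0$. If $w\in\operatorname{Dom}S$ takes values in $K$,
then so does $e^{-tS}w$, and
\[
 \langle\nabla\Theta(w),Sw\rangle\ge0 .
\]
Moreover, $\nabla\Theta(w)\cdot Sw\ge0$ almost everywhere on the set where
$\Theta(w)=\sup_K\Theta$.
\end{lemma}

\begin{proof}
The set $K$ is a countable intersection of half-spaces $\{l\le c\}$ with
$l$ linear and $c\ge0$, and $e^{-tS}$ preserves each of these conditions.
Normalize $\Theta(0)=0$, so that $\Theta\ge0$ on $K$. The same argument,
applied to the epigraph of $\Theta$ over $K$, gives
$\Theta(e^{-tS}w)\le e^{-tS}\Theta(w)$. By convexity,
\[
 \nabla\Theta(w)\cdot(w-e^{-tS}w)\ge\Theta(w)-\Theta(e^{-tS}w)
 \ge\Theta(w)-e^{-tS}\Theta(w).
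\]
The last expression has nonnegative integral, since $e^{-tS}$ contracts
$L^1$. The middle one is nonnegative where $\Theta(w)=\sup_K\Theta$.
Divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:calibration}
Let $K\subset\cC$ be compact and convex with $0\in K$. Let
$w\in W^{1,2}$ take values in $K$, and put $F=\nabla\Bell(w)$. Then
\begin{equation}\label{eq:calibration}
 \langle F,J\pd_vF\rangle\le\langle F,Aw\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:finite-data}, it is enough to show that
$|\langle F,J\pd_\theta F\rangle|\le\langle F,A_\theta w\rangle$ for each
$\theta$. The Fej\'er means of $w$ take values in $K$ and converge in
$W^{1,2}$, so we may assume that $w$ is a trigonometric polynomial.

Let $w_t=e^{-tA_\theta}w$, which takes values in $K$. Put
$F_t=\nabla\Bell(w_t)$ and $M=D^2\Bell(w_t)$, and write
$|\alpha|_M^2=M\alpha\cdot\alpha$. A dot denotes $\pd_t$ and a prime
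denotes $\pd_\theta$, so that $\ddot w_t=-w_t''+Lw_t$. Consider
\[
 e_\pm(t)=\langle F_t,\dot w_t\rangle\pm\langle F_t,JF_t'\rangle .
\]
Integration by parts gives
\[
 \dot e_\pm=\langle M\dot w_t,\dot w_t\rangle+\langle Mw_t',w_t'\rangle
 \pm2\langle M\dot w_t,JMw_t'\rangle+\langle F_t,Lw_t\rangle .
\]
By Proposition~\ref{prop:bellman}(a), $(JM)^TM(JM)=-M(JM)^2=M$. Therefore
\[
 \dot e_\pm=\int_X|\dot w_t\pm JMw_t'|_M^2\,d\mu
 +\langle F_t,Lw_t\rangle\ge0,
\]
where the last term is nonnegative by Lemma~\ref{lem:markov}. As
$t\to\infty$ we have $\|w_t'\|_2\le\|\dot w_t\|_2\to0$, while $F_t$ and
$M$ stay bounded. So $e_\pm(t)\to0$, and $e_\pm(0)\le0$. This is the
required inequality.
\end{proof}

\subsection{Regularization and the saddle point}\label{sec:saddle}

Let $0<\eps<a_r/2$. Choose a smooth nonincreasing $\chi:\R\to[0,1]$ such
that $\chi=1$ on $(-\infty,-2\eps]$, and $\chi(t)>0$ exactly when
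$t<-\eps$. Put $\Gamma(t)=-\int_t^0\chi$, so that
\[
 t\le\Gamma(t)\le\min\{0,t+2\eps\}\qquad(t\le0).
\]
The function $\Gamma\circ\Bell$, extended by zero outside $\cC$, is smooth.
It is supported in the compact convex set $K=\{\Bell\le-\eps\}$. Define
\[
 \Bell_\eps(q,y)=\Gamma(\Bell(q,y))+\frac{(|q|-1)_+^2}{2\eps},\qquad
 A_\eps=A+\eps(I-\Delta).
\]
The gradient of $\Bell_\eps$ is Lipschitz on $\R^{2N}$, and
\begin{equation}\label{eq:growth}
 |\nabla_y\Bell_\eps|\le C_\eps,\qquad
 |\nabla_q\Bell_\eps|\le C_\eps(1+|q|).
\end{equation}
For all $x,q,y\in\R^N$,
\begin{equation}\label{eq:obstacle}
 q\cdot x-\Bell_\eps(q,y)
 \le\phi_r(|x|)+\frac r2+a_r-\Phi_r(|y|)+\frac\eps2|x|^2 .
\end{equation}
For $|q|\le1$ this follows from \eqref{eq:huber},
Proposition~\ref{prop:bellman}(d), and $\Phi_r\le a_r$. For $|q|>1$ the
left side is at most $|x|+\eps|x|^2/2$, and \eqref{eq:huber} applies
again.

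The following proposition is proved in Subsection~\ref{sec:confinement}.

\begin{proposition}\label{prop:rigidity}
The only solution $w\in W^{1,2}(X;\R^{2N})$ of
\begin{equation}\label{eq:euler}
 A_\eps w=J\pd_v\big(\nabla\Bell_\eps(w)\big)
\end{equation}
is $w=0$.
\end{proposition}

We combine it with the finite-dimensional case of Rabinowitz's saddle
point theorem \cite[Theorem~4.6]{Rab}:

\emph{Let $\mathcal I$ be a $C^1$ function on a finite-dimensional space
$V_1\oplus V_2$ with $V_1\ne\{0\}$, and suppose that every sequence along
which $\mathcal I$ is bounded and $\nabla\mathcal I\to0$ has a convergent
subsequence. If $\mathcal I$ is bounded below on $V_2$ and tends to
$-\infty$ at infinity in $V_1$, then $\mathcal I$ has a critical value
that is at most $\sup_{V_1}\mathcal I$.}

The upper bound comes from using the identity map as a competitor in the
minimax formula of that theorem.

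\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $f$ be a trigonometric polynomial, let $\bar f$ be its average over
$\T^n$ in each state of $E$, and put $g_0=Rf$. Let $\mathcal V_d$ be the
space of $\R^N$-valued trigonometric polynomials on $X$ with frequencies
$0<|k|\le d$, and let $\pi_d$ be the orthogonal projection onto it. Take
$d\ge1$ so large that $g_0\in\mathcal V_d$.

By \eqref{eq:finite-data}, $T=-\pd_v^{-1}A_\eps$ is well defined on
$\mathcal V_d$. It is skew-adjoint. At frequency $k$ we have
$A_\eps\ge\eps(1+|k|^2)$ and $|v\cdot k|\le|v||k|$, so
$\|Tg\|_2\ge c_\eps\|g\|_{W^{1,2}}$ with $c_\eps>0$ independent of $d$.
For $w=(q,g)\in\mathcal V_d\times\mathcal V_d$, define the action
\[
 \mathcal I(w)=\langle q,Tg\rangle-\int_X\Bell_\eps(q,g)\,d\mu .
\]
Its gradient is
\begin{equation}\label{eq:gradient}
 \nabla\mathcal I(w)=\big(Tg-\pi_d\nabla_q\Bell_\eps(w),\
 -Tq-\pi_d\nabla_y\Bell_\eps(w)\big).
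\end{equation}
Suppose that $\|\nabla\mathcal I(w)\|_2\le1$. By \eqref{eq:growth}, the
second component bounds $q$ in $W^{1,2}$, and then the first bounds $g$
in $W^{1,2}$. These bounds do not depend on $d$. In particular, the
compactness hypothesis of the saddle point theorem holds.

We have $\mathcal I(0,g)\ge0$ for all $g$, because $\Gamma\le0$. The
quadratic penalty gives $\mathcal I(q,g_0)\to-\infty$ as
$\|q\|_2\to\infty$. Apply the saddle point theorem with the origin moved to
$(0,g_0)$. It yields a critical point $w_d=(q_d,g_d)$ with
\[
 \mathcal I(w_d)\le\sup_{q\in\mathcal V_d}\mathcal I(q,g_0).
\]
Now $Tg_0=f_\eps-\bar f$, where
$f_\eps=f+\eps(I-\Delta)A^{-1}(f-\bar f)$. Every $q\in\mathcal V_d$ is
orthogonal to $\bar f$. So \eqref{eq:obstacle} gives
\begin{equation}\label{eq:upper}
 \mathcal I(w_d)\le a_r+\frac r2
 +\int_X\Big(\phi_r(|f_\eps|)-\Phi_r(|g_0|)+\frac\eps2|f_\eps|^2\Big)d\mu .
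\end{equation}

Let $d\to\infty$ along a subsequence for which $w_d$ converges to some
$w$, weakly in $W^{1,2}$ and strongly in $L^2$. Then
$\nabla\Bell_\eps(w_d)\to\nabla\Bell_\eps(w)$ in $L^2$. By
\eqref{eq:gradient}, $w$ satisfies \eqref{eq:euler} at each nonzero
frequency, and at frequency zero both sides vanish. Hence $w=0$ by
Proposition~\ref{prop:rigidity}. It follows that
\[
 \mathcal I(w_d)=\langle q_d,\nabla_q\Bell_\eps(w_d)\rangle
 -\int_X\Bell_\eps(w_d)\,d\mu
 \longrightarrow-\Bell_\eps(0)\ge a_r+\frac r2-2\eps .
\]
Compare this with \eqref{eq:upper} and let $\eps\downarrow0$. Since
$f_\eps\to f$ uniformly, we obtain \eqref{eq:finite}.
\end{proof}

\subsection{The confinement estimate and uniqueness}\label{sec:confinement}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
Write $w=(q,g)$. Since $\nabla\Bell_\eps$ is Lipschitz,
$\nabla\Bell_\eps(w)\in W^{1,2}$, and \eqref{eq:euler} gives
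$w\in W^{2,2}$.

\emph{Step 1: $w$ takes values in $K$.}
Let $K_0$ be a closed convex set containing the origin. Suppose that
$w_0\in W^{2,2}$ satisfies $A_\eps w_0=0$ almost everywhere on
$\{w_0\notin K_0\}$. Apply Lemma~\ref{lem:markov} on the whole space, with
$\Theta=\frac12\operatorname{dist}(\cdot,K_0)^2$. As $\nabla\Theta$
vanishes on $K_0$,
\[
 0=\langle\nabla\Theta(w_0),A_\eps w_0\rangle
 \ge\eps\langle\nabla\Theta(w_0),w_0\rangle
 \ge\eps\int_X\Theta(w_0)\,d\mu .
\]
So $w_0$ takes values in $K_0$.

We use this twice, recalling that the derivatives of a $W^{1,2}$ function
vanish almost everywhere on its zero set. First,
$A_\eps q=\pd_v(\nabla_y\Bell_\eps(w))$, and $\nabla_y\Bell_\eps(w)=0$
where $|q|>1$. Hence $|q|\le1$, and the penalty contributes nothing to
$\nabla\Bell_\eps(w)$. Consequently $\nabla\Bell_\eps(w)=0$ where
$w\notin K$, and a second application shows that $w$ takes values in $K$.

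\emph{Step 2: $w$ avoids the boundary of $K$.}
Put $F=\nabla\Bell(w)$ and $\chi_0=\chi(\Bell(w))$. Both are bounded and
belong to $W^{1,2}$. Equation \eqref{eq:euler} now reads
$A_\eps w=J\pd_v(\chi_0F)$. Since $F\cdot JF=0$,
\begin{equation}\label{eq:pointwise}
 F\cdot A_\eps w=\chi_0\,F\cdot J\pd_vF\quad\text{almost everywhere}.
\end{equation}
Strict convexity and $\nabla\Bell(0)=0$ give $F\cdot w>0$ wherever
$w\ne0$. On the set $\{\chi_0=0\}$ we have $\Bell(w)=-\eps=\sup_K\Bell$,
and $w\ne0$. The last assertion of Lemma~\ref{lem:markov} then gives
$F\cdot A_\eps w\ge\eps F\cdot w>0$ almost everywhere on this set. By
\eqref{eq:pointwise}, the set is null.

\emph{Step 3: $w=0$.}
For $\delta>0$, the function $(1+\delta)/(\chi+\delta)-1$ is nonnegative
and nondecreasing. Hence
\[
 \Big(\frac{1+\delta}{\chi(\Bell)+\delta}-1\Big)\nabla\Bell
\]
is the gradient of a smooth convex function on $\cC$, and it vanishes at
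the origin. By Lemma~\ref{lem:markov}, its value at $w$ has nonnegative
inner product with $A_\eps w$. Together with \eqref{eq:pointwise}, this
gives
\[
 \langle F,A_\eps w\rangle
 \le\int_X\frac{(1+\delta)\chi_0}{\chi_0+\delta}\,F\cdot J\pd_vF\,d\mu .
\]
The fraction lies in $[0,1]$, and by Step~2 it tends to $1$ almost
everywhere as $\delta\downarrow0$. Using Lemma~\ref{lem:calibration}, we
conclude that
\[
 \langle F,A_\eps w\rangle\le\langle F,J\pd_vF\rangle\le\langle F,Aw\rangle .
\]
Thus $\langle F,w\rangle+\langle F,-\Delta w\rangle\le0$. The second term
is nonnegative by Lemma~\ref{lem:markov}, and $F\cdot w>0$ wherever
$w\ne0$. Therefore $w=0$.
\end{proof}

\subsection{Passage to the general setting and sharpness}
\label{sec:passage}

The periodization, the compression of the semigroup, and the
high-frequency example below are adapted from \cite[Section~3.4]{BHV1}.

\begin{proposition}\label{prop:passage}
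In the setting of Theorem~\ref{thm:general}, the pair $(f,Rf)$ satisfies
\eqref{eq:finite} for all $r>0$ and $f\in L^2(X;\HH)$.
\end{proposition}

\begin{proof}
We may regard $\HH$ as a real space. By closedness and projection onto
finite-dimensional subspaces, we may take $\HH=\R^N$. Inequality
\eqref{eq:finite} is unchanged when $\mu$ is multiplied by a constant, so
the weights on a finite space need not be normalized.

\emph{General $\sigma$ and $v$ on $\T^n\times E$.}
Choose finitely supported measures $\sigma_l$ converging weakly to
$\sigma$, and vectors $v_l\to v$ with rationally independent coordinates.
Then $\|\cdot\|_{\sigma_l}\to\|\cdot\|_\sigma$ uniformly on the unit
sphere. After multiplying $\sigma_l$ by constants tending to $1$, we have
$|v_l\cdot\xi|\le\|\xi\|_{\sigma_l}$ for all $\xi$. For a measure
$\sum\sigma_j\delta_{\theta_j}$, the norm in \eqref{eq:norm} is the support
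function of the convex set $\{\sum c_j\theta_j:|c_j|\le\sigma_j\}$. So
$(\sigma_l,v_l)$ satisfies \eqref{eq:finite-data}. The corresponding
multipliers are bounded by one and converge pointwise to $m$. Hence the
operators converge strongly in $L^2$, and Theorem~\ref{thm:finite} and
closedness apply.

\emph{The space $\R^n\times E$.}
By closedness, assume that $\widehat f$ is smooth with compact support in
$\R^n\setminus\{0\}$. For $\rho>0$ let
$f_\rho=\sum_{k\in\Z^n}f(\cdot+2\pi\rho k)$ and
\[
 g_\rho(x)=(2\pi\rho)^{-n}\sum_{k\in\Z^n}
 m(k/\rho,L)\widehat f(k/\rho)e^{ik\cdot x/\rho}.
\]
Note that $m(k/\rho,L)=m(k,\rho^2L)$. By Poisson summation and the torus
case for $\rho^2L$, the pair $(f_\rho,g_\rho)$ satisfies \eqref{eq:finite}
on $[-\pi\rho,\pi\rho]^n\times E$. Let $\rho\to\infty$. The restriction of
$f_\rho$ to this set tends to $f$ in $L^2$, since $f$ is a Schwartz
function. The Riemann sums $g_\rho$ tend to $Rf$ pointwise. Fatou's lemma
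gives \eqref{eq:finite}.

\emph{General $Y$.}
Since $Y$ is standard and $\sigma$-finite, there are orthogonal projections
$E_l$, converging strongly to the identity on $L^2(Y)$, whose ranges are
spanned by the indicators of finitely many disjoint sets of finite positive
measure. For $t>0$ put
\[
 L_{l,t}=t^{-1}(E_l-E_le^{-tL}E_l),\qquad L_t=t^{-1}(I-e^{-tL}).
\]
The range of $E_l$ is the $L^2$ space of a finite weighted set, on which
$E_le^{-tL}E_l$ is a symmetric sub-Markov matrix. The exponential series
shows that $-L_{l,t}$ generates a symmetric sub-Markov semigroup there.
Indicating the generator by a subscript, we see that
$(E_lf,R_{L_{l,t}}E_lf)$ satisfies \eqref{eq:finite}.

As $l\to\infty$, $L_{l,t}\to L_t$ strongly, with spectra in $[0,1/t]$.
Each function $m(\xi,\cdot)$ is continuous and bounded by one. By the
functional calculus and Plancherel's theorem,
$R_{L_{l,t}}E_lf\to R_{L_t}f$ in $L^2$. By the spectral theorem,
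$R_{L_t}f\to R_Lf$ in $L^2$ as $t\downarrow0$. Two applications of
closedness finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral} and of \eqref{eq:weak}]
We have $\phi_r(t)\uparrow t$ as $r\downarrow0$, and
$r\phi_r(t)\uparrow t^2/2$ as $r\uparrow\infty$. In both cases the
functions $\Phi_\phi$ converge pointwise. So
Proposition~\ref{prop:passage} and Fatou's lemma give \eqref{eq:integral}
for $\phi(t)=t$ and for $\phi(t)=t^2$.

A nonnegative concave function on $(0,\infty)$ has the form
$\alpha_1+2\alpha_2t+\int\min\{t/r,1\}\,d\varrho(r)$, with
$\alpha_1,\alpha_2\ge0$ and a positive measure $\varrho$ on $(0,\infty)$.
Hence every admissible function can be written as
\[
 \phi(t)=\alpha_1t+\alpha_2t^2+\int\phi_r(t)\,d\varrho(r).
\]
Since $\Phi_\phi$ depends linearly on $\phi$, Tonelli's theorem gives
\eqref{eq:integral} for $f\in L^2$.

Taking $\phi(t)=t^p$ and replacing $f$ by $f/\lambda$, we get
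\eqref{eq:weak} on $L^p\cap L^2$. If $f_l\in L^p\cap L^2$ converges to $f$
in $L^p$, this estimate shows that $Rf_l$ is Cauchy in measure, and that
its limit $Rf$ depends only on $f$. Fatou's lemma along an almost
everywhere convergent subsequence extends \eqref{eq:integral}, and with it
\eqref{eq:weak}, to $L^p$. The extension is linear, so \eqref{eq:weak}
gives its continuity. Uniqueness follows from density.
\end{proof}

\begin{proposition}\label{prop:sharp}
The constant $K_p$ in \eqref{eq:weak} cannot be decreased.
\end{proposition}

\begin{proof}
It suffices to use real functions. Davis's function
$f_*(t)=\frac2\pi\log|\cot(t/2)|$ on $\T$ has mean zero, and
$Hf_*(t)=\sgn(\sin t)$. A change of variables shows that the distribution
of $f_*$ has density $P_0$.

Choose a unit vector $\xi_0$ with $v\cdot\xi_0=\|\xi_0\|_\sigma$, and
nonzero $k_l\in\Z^n$ with $|k_l|\to\infty$ and $k_l/|k_l|\to\xi_0$. For
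every integer $j\ne0$ and all $\xi,s$,
\[
 m(\xi+jk_l,s)\longrightarrow-i\sgn j .
\]
Let $S=[0,2\pi)^n\times Y_0$ with $0<\nu(Y_0)<\infty$. By dominated
convergence in the joint spectral representation,
\[
 \big\|R(e^{ijk_l\cdot x}\1_S)+i(\sgn j)e^{ijk_l\cdot x}\1_S\big\|_2
 \longrightarrow0 .
\]
On the cube, $k_l\cdot x$ is uniformly distributed modulo $2\pi$. So the
tails of the Fourier series of $f_*$ and $Hf_*$ contribute errors that are
small in $L^2$, uniformly in $l$. For $f_l=f_*(k_l\cdot x)\1_S$ we obtain
\[
 \big\||Rf_l|-\1_S\big\|_2\longrightarrow0,\qquad
 \|f_l\|_p^p=\mu(S)/K_p .
\]
Thus $\liminf_l\mu\{|Rf_l|>\lambda\}\ge\mu(S)$ for every $\lambda<1$.
Let $\lambda\uparrow1$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:classical}
and~\ref{thm:general}.

\section{Applications}\label{sec:applications}

The case $\HH=\ell^2$ of Theorem~\ref{thm:classical} is the sharp
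inequality
\[
 \Big\|\Big(\sum_k|R_jf_k|^2\Big)^{1/2}\Big\|_{1,\infty}
 \le K_D\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_1 .
\]
Theorem~\ref{thm:general} applies to all the transverse generators listed
in \cite[Corollary~4.1]{BHV1}, among them the Ornstein--Uhlenbeck, Dunkl,
Laguerre, Jacobi, Schr\"odinger and Laplace--Beltrami operators. For each
of them it gives the exact constant for all $\HH$ and all $1\le p\le2$,
whether or not the semigroup is conservative. We record two further
consequences.

\begin{corollary}\label{cor:norms}
Let $\|\cdot\|$ be a norm on $\R^n$ such that $(\R^n,\|\cdot\|)$ embeds
linearly and isometrically in an $L^1$ space, and let $v$ have dual norm
one. For $1\le p\le2$, the operator with multiplier
$-i\,v\cdot\xi/\|\xi\|$ on $\R^n$ or $\T^n$ satisfies \eqref{eq:weak}, with
optimal constant $K_p$. This includes
\begin{enumerate}
\item[(a)] the $\ell^s$ norms, $1\le s\le2$, in every dimension;
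\item[(b)] every norm on $\R^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
An embedding gives $\|\xi\|=\int|\xi\cdot Z|$ for some integrable
$\R^n$-valued function $Z$. Weight the underlying measure by $|Z|$ and push
it forward under $Z/|Z|$. This gives a measure $\sigma$ as in
\eqref{eq:norm}, and Theorem~\ref{thm:general} applies with $L=0$. In (a),
the case $s=1$ is immediate. For $1<s\le2$, take for $Z$ a suitable
multiple of a vector of independent standard symmetric $s$-stable
variables. For (b), every two-dimensional real normed space embeds
isometrically in $L^1$; see \cite{Bol}.
\end{proof}

\begin{corollary}\label{cor:killing}
Let $\mathcal M$ be a complete connected Riemannian manifold, and let $Z$
be a Killing vector field with $|Z|\le1$. Define
$R_Z=-Z(-\Delta_{\mathcal M})^{-1/2}$ to be zero on the kernel of
$\Delta_{\mathcal M}$. Then $R_Z$ satisfies \eqref{eq:integral} and
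\eqref{eq:weak} with respect to Riemannian volume.
\end{corollary}

\begin{proof}
We use Calder\'on's transference argument \cite{Cal}. As in
Subsection~\ref{sec:passage}, it suffices to prove \eqref{eq:finite}. By
closedness we may assume that $\sup|Z|<1$.

For $\eta>0$, the form $\int(|\nabla f|^2-|Zf|^2+\eta|f|^2)$ is closed and
Markovian on $W^{1,2}(\mathcal M)$. Its operator $L\ge\eta$ therefore has a
symmetric sub-Markov semigroup. The flow of $Z$ consists of isometries
preserving $Z$, so the composition operators $e^{xZ}$, $x\in\R$, commute
with $L$. Also $-Z^2+L=\eta-\Delta_{\mathcal M}$ as forms.

Let $R=-\pd_x(-\pd_x^2+L)^{-1/2}$ on $\R\times\mathcal M$, let
$\varphi=\1_{[0,1]}$, and let $f\in L^2(\mathcal M;\HH)$. Apply
Proposition~\ref{prop:passage} to $\varphi(x/\rho)e^{xZ}f$. Undo the
measure-preserving flow for each $x$, and rescale $x$. We find that
$(\varphi f,g_\rho)$ satisfies \eqref{eq:finite}, where
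\[
 \widehat{g_\rho}(\xi)=\widehat\varphi(\xi)\,m(\xi/\rho-iZ,L)f .
\]
The function $m$ is bounded and continuous on $\R\times[\eta,\infty)$.
Hence, as $\rho\to\infty$, $g_\rho$ tends in $L^2$ to
$-\varphi\,Z(\eta-\Delta_{\mathcal M})^{-1/2}f$. Use closedness, integrate
out $x$, and use closedness again as $\eta\downarrow0$.
\end{proof}

Examples are the transforms along unit left-invariant fields on a compact
Lie group with a bi-invariant metric, and along the rotation fields
$x_j\pd_k-x_k\pd_j$ on the unit sphere. Their $L^p$ norms were studied by
Arcozzi \cite{Arc}. Corollary~\ref{cor:killing} asserts only the upper
bounds.

\end{document}
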